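\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\prt}{\partial}
\newcommand{\ol}{\overline}

\title[Simultaneous boundary hitting]{A short proof of simultaneous boundary hitting by mirror couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burdzy proved that a mirror coupling of reflected Brownian motions in a wedge can reach both edges at one time, at points not equidistant from the vertex. We derive this theorem from It\^o's formula and an explicit supermartingale.
\end{abstract}

\maketitle

\section{Introduction}

We will give a short proof of the main result of Burdzy \cite{B2}, stated below as Theorem \ref{main}.

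Mirror couplings of reflected Brownian motions go back to \cite{BK} and were applied to the ``hot spots'' problem in \cite{BB}; a general construction is in \cite{AB}. In a polygon one would like to build the coupling by piecing together couplings in half-planes. The obstacle is that the two processes may reach different edges simultaneously. This was asserted without proof in \cite{B1} and proved in \cite{B2}. For synchronous couplings, see the earlier paper \cite{CLJ}.

The only proof known to us is the one in \cite{B2}. It sends a moving wedge to a strip by a time-dependent conformal map, changes the clock, identifies the image process as a Brownian motion with random oblique reflection, and estimates the direction of reflection from the motion of the mirror.

We will work instead with the distances $U$ and $V$ from the two processes to their respective edges. These are one-dimensional reflected Brownian motions with a varying correlation. The key observation is that
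\[
(U^3+V^3)^{1/6}
\]
is a supermartingale as long as the correlation is at least $3/5$. The theorem then follows from optional stopping and Markov's inequality. No information on the motion of the mirror is needed.

Testing whether a reflected diffusion hits a corner by means of a homogeneous function is a classical idea; see Varadhan and Williams \cite{VW}, whose criterion covers constant correlation, and also \cite{BS}. Our contribution is the reduction to $(U,V)$ and a test function that works for a whole range of correlations at once. The proof uses only standard stochastic calculus.

\section{Mirror couplings}

We first recall the construction used in \cite{B2} and put it in differential form. The resulting equations are those of \cite{AB}; we include their short derivation.

The plane is identified with $\mathbb C$, and a dot denotes the Euclidean inner product. For $x\ne y$, the \emph{mirror} is the perpendicular bisector of the segment $[x,y]$. Let $J(x,y)$ be the linear orthogonal reflection that maps $y-x$ to $x-y$. It is symmetric and depends continuously on $(x,y)$. Coupled processes move together once they meet, and all equations below refer to times before they meet.

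\subsection{Couplings in the plane and in half-planes}

In the plane, the coupling is $X=x+B$, $Y=y+J(x,y)B$, where $B$ is planar Brownian motion. Here $J(X_t,Y_t)=J(x,y)$.

In a half-plane with inward unit normal $\n$, the coupling satisfies
\begin{equation}\label{half}
dX=dB+\n\,dL^X,\qquad dY=J(X,Y)\,dB+\n\,dL^Y,
\end{equation}
where $L^X$ and $L^Y$ are continuous and non-decreasing, and each grows only when its process is on the boundary. If the mirror is parallel to the boundary, this is the definition, with $J$ constant.

Otherwise, choose coordinates in which the half-plane is the upper one and the initial mirror passes through $0$. The coupling is then defined as a skew product: $X=Re^{i\varphi}$ and $Y=Re^{i\psi}$, where
\[
dR=dW^1+\frac{dt}{2R},\qquad
d\varphi=\frac{dW^2}{R}+d\ell^X,\qquad
d\psi=-\frac{dW^2}{R}+d\ell^Y.
\]
Here $W^1,W^2$ are independent Brownian motions, and $\ell^X,\ell^Y$ are the Skorokhod terms that keep the angles in $[0,\pi]$. By It\^o's formula,
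\[
dX=e^{i\varphi}(dW^1+i\,dW^2)+iX\,d\ell^X,\qquad
dY=e^{i\psi}(dW^1-i\,dW^2)+iY\,d\ell^Y.
\]
The last term in each equation is an upward push on the boundary. Put $dB=e^{i\varphi}(dW^1+i\,dW^2)$. The martingale part of $dY$ is then $e^{i(\varphi+\psi)}\ol{dB}$. The reflection $w\mapsto e^{i(\varphi+\psi)}\ol w$ exchanges $X$ and $Y$, so it equals $J(X,Y)$. This gives \eqref{half}.

\subsection{Couplings in wedges}\label{wedge}

Let $D=\{se^{i\theta}: s>0,\ 0<\theta<\alpha\}$, with edges $E_X=(0,\infty)$ and $E_Y=e^{i\alpha}E_X$. Their inward unit normals are $\n_X=i$ and $\n_Y=-ie^{i\alpha}$.

Starting from distinct points $x,y\in D$, run the planar coupling until the first time $S_1$ when one of the processes is on $\prt D$. Suppose that at time $S_k$ exactly one process is on $\prt D$, on the edge $I_k$. Continue with the coupling in the half-plane that contains $D$ and has $I_k$ in its boundary, until the first time $S_{k+1}$ when one of the processes hits $\prt D\setminus I_k$.\footnote{The formula for $S_{k+1}$ in \cite{B2} has $\prt D$ in place of $\prt D\setminus I_k$. Read literally it would give $S_{k+1}=S_k$, so we use the evidently intended definition.}

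If both processes are on $\prt D$ at some time $S_k$, the construction stops and $S_\infty=S_k$. Otherwise $S_\infty=\lim_k S_k$. When $S_\infty<\infty$, the positions at time $S_\infty$ are defined as left limits.

\subsection{Can the construction end at an asymmetric pair of points?}

If the two processes reach different edges at equal distances from $0$, the mirror is the bisector of $D$ and the coupling can be continued by symmetry. The theorem says that the construction can end without this symmetry.

\begin{theorem}[Burdzy {\cite{B2}}]\label{main}
For every $\alpha\in(0,\pi/2)$, the starting points $x,y\in D$ of the coupling in Section \ref{wedge} can be chosen so that
\begin{equation}\label{goal}
\P\left(S_\infty<\infty,\ X_{S_\infty}\in E_X,\ Y_{S_\infty}\in E_Y,\ |X_{S_\infty}|\ne|Y_{S_\infty}|\right)>0.
\end{equation}
\end{theorem}

We will show that this probability can be made arbitrarily close to $1$.

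\begin{proof}
\emph{Step 1}. We localize the coupling near a pair of boundary points. Let
\[
\rho(x,y)=\n_X\cdot J(x,y)\n_Y.
\]
The mirror for $1$ and $e^{i\alpha}$ is the bisector of $D$. Reflection in it exchanges $\n_X$ and $\n_Y$, so $\rho(1,e^{i\alpha})=1$. By continuity, there are $a\in E_X$ and $b\in E_Y$ with $|a|\ne|b|$ and $\rho(a,b)>3/5$. Fix $r\in(0,1)$ so small that $|x-a|^2+|y-b|^2\le r^2$ implies
\begin{equation}\label{near}
|x|\ne|y|,\qquad x\notin\ol{E_Y},\qquad y\notin\ol{E_X},\qquad \rho(x,y)>3/5.
\end{equation}
Put $Q_t=|X_t-a|^2+|Y_t-b|^2$, take starting points $x,y\in D$ with $Q_0<r^2$, and let
\[
T=S_\infty\wedge\inf\{t<S_\infty: Q_t=r^2\}.
\]
By \eqref{near}, before time $T$ the processes do not meet, $X$ can reflect only on $E_X$, and $Y$ can reflect only on $E_Y$. Concatenating the Brownian motions that drive the successive stages, we obtain from \eqref{half}
\begin{equation}\label{sde}
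dX=dB+\n_X\,dL^X,\qquad dY=J(X,Y)\,dB+\n_Y\,dL^Y\qquad\text{on }[0,T).
\end{equation}
Thus each process is a Brownian motion reflected in a fixed half-plane. In particular, both extend continuously to $T$ when $T<\infty$.

Let $U=(X-a)\cdot\n_X$ and $V=(Y-b)\cdot\n_Y$ be the distances from $X$ and $Y$ to the lines containing $E_X$ and $E_Y$, respectively. Writing $\rho_t=\rho(X_t,Y_t)$, we have on $[0,T)$
\begin{equation}\label{cov}
U\,dL^X=V\,dL^Y=0,\qquad d\langle U\rangle=d\langle V\rangle=dt,\qquad d\langle U,V\rangle=\rho_t\,dt.
\end{equation}
By \eqref{sde}--\eqref{cov} and It\^o's formula, $Q_t-4t$ and $U_t^2-t$, stopped at $T$, are martingales. Since $U^2\le Q\le r^2$ up to time $T$, optional stopping gives $\E T<\infty$ and
\begin{equation}\label{exit}
\E Q_T-Q_0=4\,\E T\le 4\,\E U_T^2.
\end{equation}

\medskip\noindent
\emph{Step 2}. Let $F=U^3+V^3$ and $Z=F^{1/6}$. We will show that $\E Z_T\le Z_0$.

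Before $T$, at most one process is on $\prt D$ at any time, so $F>0$. By \eqref{cov}, the local time terms in $dF$ vanish, $F$ has drift $3(U+V)$, and
\[
d\langle F\rangle=9\left(U^4+V^4+2\rho_tU^2V^2\right)dt.
\]
Hence the drift of $Z$ is
\begin{align*}
&\tfrac18F^{-11/6}\left[4(U+V)(U^3+V^3)-5\left(U^4+V^4+2\rho_tU^2V^2\right)\right]\\
&\qquad=-\tfrac18F^{-11/6}\left[(U-V)^4+(10\rho_t-6)U^2V^2\right]\le0,
\end{align*}
because $\rho_t>3/5$. So $\E Z_{T_n}\le Z_0$ for $T_n=T\wedge\inf\{t<T:F_t\le1/n\}$. Since $T_n\uparrow T$, bounded convergence gives $\E Z_T\le Z_0$.

\medskip\noindent
\emph{Step 3}. We have $U_T\le r<1$, so $U_T^2\le U_T^{1/2}\le Z_T$. Markov's inequality, \eqref{exit} and Step 2 yield
\[
\P(Q_T=r^2)\le \frac{\E Q_T}{r^2}\le\frac{Q_0+4Z_0}{r^2}.
\]
The right hand side tends to $0$ as $(x,y)\to(a,b)$.

It remains to check that $Q_T<r^2$ implies the event in \eqref{goal}. If $Q_T<r^2$ then $S_\infty=T<\infty$. If the construction stopped after finitely many stages, both processes are on $\prt D$ at time $T$ by definition. If not, the edges $I_k$ alternate. Then $X_{S_k}\in E_X$ for infinitely many $k$ and $Y_{S_k}\in E_Y$ for infinitely many $k$, so by continuity both processes are again on $\prt D$ at time $T$. In either case, \eqref{near} gives $X_T\in E_X$, $Y_T\in E_Y$ and $|X_T|\ne|Y_T|$.
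\end{proof}

\begin{remark}
The proof is complete, but it is worth noting that the constant $3/5$ serves only to keep the algebra short. Take any $a\in E_X$ and $b\in E_Y$ with $|a|\ne|b|$ and $\rho(a,b)>0$. Choose $k>1$ with $\rho(a,b)>(k^2-1)/(k^2+1)$, and use this fraction in \eqref{near} in place of $3/5$. Let
\[
F=U^{k+1}+V^{k+1},\qquad Z=F^p,\qquad p=\frac{k-1}{k(k+1)}.
\]
The drift of $Z$ is $-\frac{k-1}{2k^2}F^{p-2}$ times
\[
\left[(U^k-V^k)^2-k^2(UV)^{k-1}(U-V)^2\right]+2\left[(k^2+1)\rho_t-(k^2-1)\right](UV)^k.
\]
The second bracket is positive by the choice of $k$. The first is non-negative: this is clear if $UV=0$, and for $U/V=e^{2s}$ it is the inequality $\sinh^2(ks)\ge k^2\sinh^2s$. Also $U^2\le U^{1-1/k}\le Z$, so Step 3 applies unchanged. The proof above is the case $k=2$.

Hence simultaneous hitting occurs near every such pair $(a,b)$, with probability tending to $1$ as $(x,y)\to(a,b)$. If the mirror for $a$ and $b$ has direction $e^{i\beta}$, then $\rho(a,b)=\cos(2\beta-\alpha)$. So the whole range $\alpha<\beta<\pi/4+\alpha/2$ considered in \cite{B2} is covered.
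\end{remark}

\end{document}
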